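# Degenerations of additive group actions and application to affine pavings

Claude

*Autonomous unpublished manuscript*

***Abstract.*** We prove a smoothness criterion for a degeneration attached to a projective manifold on which the additive group acts with one fixed point. We use it to extend the Białynicki-Birula paving to two classes of vector fields with isolated zeros, in arbitrary dimension. The first consists of invariant complete intersections in regular varieties. The second consists of manifolds with $H^2$-generated cohomology, under a condition on the Jordan type which is automatic in dimension at most five. The existence of a paving for an arbitrary vector field with isolated zeros remains open.

## 1. Introduction

### 1.1. Motivations

Let $X$ be a smooth connected complex projective variety, and $V$ a vector field on $X$ with finite nonempty zero set. An *affine paving* of $X$ is a finite filtration by closed subsets whose successive differences are disjoint unions of affine spaces. A paved variety is rational, and its Chow groups are free and isomorphic to its integral homology.

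If $V$ is semisimple, it generates a torus action and $X$ is paved by a theorem of Białynicki-Birula [BB73]. For arbitrary $V$, Carrell and Lieberman showed that $h^{p,q}(X)=0$ for $p\ne q$, and recovered the cohomology ring from the zero scheme [CL73, CL77]. Carrell conjectured that $X$ is rational; see [Ca82], and [Li82, Ko82, Hw] for work under additional hypotheses on $V$. The Chow group of zero-cycles and the Lawson homology of one-cycles were studied by Hu [Hu19]. These results suggest a stronger question.

**Question.** Does $X$ always admit an affine paving?

The essential case is that of a $\mathbb G_a$-action with one fixed point. If the action extends to $\mathbb G_m\ltimes\mathbb G_a$, with $\mathbb G_m$ acting on $\mathbb G_a$ with weight one, then $X$ is called *regular*. Regular varieties, such as flag varieties and smooth Schubert varieties, are paved, and were studied in [AC89, BC04]. In general there is no torus to work with. For example, the $\mathbb G_a$-equivariant deformation of the Mukai–Umemura threefold has connected automorphism group $\mathbb G_a$ (see [KPS18]).

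In this paper, we construct a degeneration $\mathcal X\to\mathbb A^1$ of $X$ whose total space carries the missing $\mathbb G_m$-action. If the degeneration is smooth, its Białynicki-Birula cells cut out a paving of $X$. We prove smoothness, and so answer the question, for the classes described below. We do not settle the general case.

### 1.2. Main results

At a zero of $V$, consider the Jordan blocks with eigenvalue $0$ of the linear part of $V$. We call the partition formed by their sizes the *nilpotent type* of the zero. We consider the following conditions on it.

* **(J1)** At most one part is greater than $1$.
* **(J2)** No part is greater than $2$.
* **(J3)** There are two parts, and one of them is at most $2$.

#### 1.2.1. Application to affine pavings

**Theorem 1.1** (Theorem 4.6). *Assume that $H^*(X,\mathbb C)$ is generated by $H^2$, and that the nilpotent type of each zero of $V$ satisfies one of (J1), (J2), (J3). Then $X$ admits an affine paving.*

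Every partition of an integer $n\le5$ satisfies one of these conditions. So in dimension at most five, $H^2$-generation is the only assumption. Theorem 4.5 also treats $\mathbb G_a$-actions with at most one block of size greater than $2$, under a condition on $b_4$.

Our second application makes no assumption on the cohomology or on the nilpotent type.

**Theorem 1.2** (Theorem 4.8). *Let $Y$ be a regular variety and $X\subset Y$ a smooth complete intersection of $\mathbb G_a$-invariant divisors. Then $X$ admits an affine paving and deforms smoothly to a regular variety.*

#### 1.2.2. Smoothness criterion

Both theorems follow from a criterion for the smoothness of $\mathcal X\to\mathbb A^1$ (Theorem 3.6). Roughly, the family is smooth if $V$ raises weights by one in suitable coordinates at the fixed point. The obstruction is the presence of terms of too low weight. The criterion rules out such terms when they have the form $u\,\xi$, where $u$ vanishes on the zero scheme of $V$ and the vector field $\xi$ extends to $\mathcal X$.

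The proof places the Koszul complex of Carrell and Lieberman on a log resolution of $\mathcal X$, where Steenbrink's theorem shows that its hypercohomology is torsion free. To extend $\xi$ to $\mathcal X$ we use a variant of Fuchs' criterion (Lemma 3.1). This lemma handles one coordinate direction only, which accounts for the restrictions on the nilpotent type.

## 2. Additive group actions and their degenerations

We work over $\mathbb C$. For a $\mathbb G_a$-action on a projective scheme, every nonempty closed invariant subset contains a fixed point, by Borel's theorem. If the scheme is connected, then so is the fixed locus [Ho69].

Until Section 4, $X$ is a smooth connected projective variety of dimension $n\geq1$, with a $\mathbb G_a$-action having exactly one fixed point $o$. Let $V$ be the generating vector field, $(\mathcal O,\mathfrak m)$ the local ring at $o$, and $I=(V\mathcal O)$ the ideal of the zero scheme.

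### 2.1. The degeneration

**Construction 2.1.** Choose $\mathbb G_a$-linearized very ample line bundles $L_1,\dots,L_r$ with $r\ge1$, sections $s_l$ with $s_l(o)\ne0$, and $d$ with $V^{d+1}s_l=0$. Let $P$ be the projective space of polynomials in $t$ of degree at most $d$, on which $\mathbb G_a$ acts by translation. Put
$$\varphi_l(p)=\Big[\sum_j (V^js_l)(p)\,t^j/j!\Big].$$
The base locus is invariant and misses $o$, so it is empty. We obtain an equivariant morphism $\varphi\colon X\to P^r$, which is finite since $\varphi_l^*\mathcal O(1)=L_l$.

Let $\mathbb A\subset P^r$ be the chart where all constant terms are nonzero, and $U=\varphi^{-1}(\mathbb A)$. The coordinates of $\mathbb A$ pull back to $c_{l,j}=V^js_l/(j!\,s_l)$ for $1\le j\le d$. Their only common zero is $o$. With $\theta_l=c_{l,1}$ we have
$$(j+1)c_{l,j+1}=Vc_{l,j}+\theta_lc_{l,j}.\tag{2.1}$$

Let $\mathcal X$ be the normalization of $P^r\times\mathbb A^1$ in $X\times\mathbb G_m$, with respect to the map $(p,\tau)\mapsto(\varphi(p)(t/\tau),\tau)$. It is normal, finite over $P^r\times\mathbb A^1$, and equal to $X\times\mathbb G_m$ over $\tau\ne0$. Scaling $\tau$ gives a $\mathbb G_m$-action on $\mathcal X$ with finitely many fixed points. Translation on $P^r$ lifts to a $\mathbb G_a$-action on $\mathcal X$, generated by
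$$D=V/\tau .$$

The part of $\mathcal X$ over $\mathbb A$ is $\operatorname{Spec}\mathcal A$, where $\mathcal A$ is the integral closure of $\mathbb C[\tau,c_{l,j}/\tau^j]$ in $\mathcal O(U)[\tau^{\pm1}]$. It contains $\mathcal O(U)$. We write
$$C=\operatorname{Spec}\mathcal A/\tau,\qquad \mathcal A_o=\mathcal A\otimes_{\mathcal O(U)}\mathcal O,\qquad F^w=\{g\in\mathcal O\mid g/\tau^w\in\mathcal A_o\}.$$
Since $C$ maps to $o\in U$, we have $\mathcal A/\tau=\mathcal A_o/\tau$. Moreover $\theta_l\in F^1$ and $VF^w\subset F^{w+1}$.

**Lemma 2.2.** *The special fiber $\mathcal X_0$ has exactly one $\mathbb G_a$-fixed point $o_0$. It is the only point of $\mathcal X_0$ over the origin of $\mathbb A$, it is the limit of $\{o\}\times\mathbb G_m$, and it lies in every nonempty closed $\mathbb G_m$-stable subset of $C$.*

*Proof.* The origin is the only fixed point of $P^r$. Its preimage in $\mathcal X_0$ is finite and invariant, so it is the fixed locus. It is a single point because $\mathcal X_0$ is connected. The last claim holds because $C\to\mathbb A$ is finite and $\mathbb G_m$ contracts $\mathbb A$ to the origin. ∎

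### 2.2. Smooth degenerations

**Definition 2.3** (Admissible coordinates). A regular system of parameters $x_1,\dots,x_n$ of $\mathcal O$, with positive integer weights $a_i$, is *admissible* if $x_i\in F^{a_i}$. Let $M^w\subset F^w$ be the ideal generated by the monomials of weight at least $w$, and $\operatorname{ord}$ the corresponding valuation. We put
$$X_i=x_i/\tau^{a_i},\qquad \mathcal R=\mathcal O[\tau,X_1,\dots,X_n]=\bigoplus_{w\in\mathbb Z} M^w\tau^{-w}\subset\mathcal A_o .$$

**Lemma 2.4.** *If $c_{l,j}\in M^j$ for all $l,j$, then $F=M$ and $\mathcal X\to\mathbb A^1$ is smooth.*

*Proof.* The ring $\mathcal R/\tau$ is a polynomial ring and $\mathcal R[\tau^{-1}]$ is regular, so $\mathcal R$ is normal. It contains $\mathcal O$ and all $c_{l,j}/\tau^j$, hence equals $\mathcal A_o$. Thus $C\cong\mathbb A^n$. The singular locus of $\mathcal X_0$ is invariant and misses $o_0$, so it is empty. ∎

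**Proposition 2.5.** *If $\mathcal X\to\mathbb A^1$ is smooth, then $\mathcal X_0$ is a regular variety and $X$ admits an affine paving.*

*Proof.* The first claim follows from Lemma 2.2. Every point of $\mathcal X$ has a limit when $\tau$ is scaled to $0$. By [BB73], the attracting set $S_p$ of a fixed point $p$ is an affine space, on which $\mathbb G_m$ acts linearly with positive weights. The function $\tau|_{S_p}$ has weight one, and its differential at $p$ is nonzero by smoothness. So it is a nonzero linear form, and $S_p\cap\{\tau=1\}$ is an affine space. These spaces partition $X$.

The preimage in $\mathcal X$ of an attracting cell of $P^r\times\mathbb A^1$ is affine, and its connected components are some of the $S_p$. Hence our affine spaces are the connected components of the loci in $X$ on which the degrees of the polynomials $\varphi_l(p)$ are constant. The closed subsets $\{\sum_l\deg\varphi_l\le k\}$ give the filtration. ∎

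## 3. Smoothness of the degeneration

### 3.1. Extension of a coordinate vector field

The next lemma is an analogue, for a rank one perturbation of a connection, of Fuchs' criterion for regular singularities.

**Lemma 3.1.** *Let $x_1,\dots,x_n$ be admissible coordinates with $Vx_i\in M^{a_i+1}$ for all $i<n$. Then $\Xi=\tau^{a_n}\partial/\partial x_n$ preserves $\mathcal A_o$.*

*Proof.* The ring $\mathcal A_o$ is normal and $\Xi$ preserves $\mathcal A_o[\tau^{-1}]$. So it suffices to show that $\Xi$ preserves the discrete valuation ring $\mathcal O_v$ at each generic point of $C$. Let $\varpi$ be a uniformizer. In characteristic zero, a derivation of $\mathcal O_v$ killing $\tau$ preserves $(\varpi)$. In particular $v(Dg)\ge v(g)$ for all $g$.

Let $\nabla$ be the Lie derivative along $D$ on $\Omega_{\mathbb C(X)(\tau)/\mathbb C(\tau)}$. It preserves the finitely generated module $\mathcal O_v\,d\mathcal O_v$. Put $\Lambda_0=\bigoplus\mathcal O_v\,dX_i$, which contains $d\mathcal R$. Set $\phi=\nabla dX_n$, and define a connection $\nabla_0$ by
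$$\nabla e=\nabla_0e+\langle e,\Xi\rangle\,\phi .$$
We have $\nabla_0dX_n=0$, and $DX_i\in\mathcal R$ for $i<n$. So $\nabla_0$ preserves $\Lambda_0$. It follows that the valuations of both sequences
$$A_j=\langle\nabla_0^j\phi,\Xi\rangle,\qquad B_j=\langle\nabla^j\phi,\Xi\rangle$$
are bounded below. The identity $\nabla^k\phi=\nabla_0^k\phi+\sum_{i<k}\nabla_0^{k-1-i}(B_i\phi)$ gives
$$B_k=A_k+\sum_{i+j+l=k-1}\binom{j+l}{l}D^l(B_i)\,A_j.\tag{3.1}$$

We claim that all $A_j$ lie in $\mathcal O_v$. Otherwise $\mu=\max_j\big(-v(A_j)/(j+1)\big)$ exists and is positive. By induction $v(B_k)\ge-(k+1)\mu$, and the terms of (3.1) with $l\ge1$ have strictly larger valuation. Let $\bar A_j,\bar B_j$ be the classes of $A_j,B_j$ in degree $-(j+1)\mu$ of the graded ring of $v$, which is a domain. Then (3.1) says
$$\Big(1-\sum_j\bar A_jT^{j+1}\Big)\Big(1+\sum_j\bar B_jT^{j+1}\Big)=1 .$$
Both factors are polynomials in $T$, by the lower bounds on the valuations. The first is not constant. This contradiction proves the claim.

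By the claim, the module $\Lambda_1=\Lambda_0+\sum_j\mathcal O_v\nabla_0^j\phi$ pairs with $\Xi$ into $\mathcal O_v$. It is stable under $\nabla_0$, hence also under $\nabla$. It contains $d(\theta_l/\tau)$ because $\theta_l\in\mathfrak m=M^1$. By (2.1) it contains every $d(c_{l,j}/\tau^j)$. Therefore $\Xi(c_{l,j}/\tau^j)\in\mathcal O_v$.

Let $k\ge0$ be minimal such that $\varpi^k\Xi$ preserves $\mathcal O_v$, and suppose $k>0$. The induced derivation of the residue field kills all $c_{l,j}/\tau^j$. The residue field is finite over the field they generate, so this derivation is zero. Then $\varpi^{k-1}\Xi$ preserves $\mathcal O_v$, a contradiction. ∎

### 3.2. The logarithmic Koszul complex

We use the following theorem of Carrell and Lieberman, concerning the complex $K_V=(\Omega_X^{-\bullet},\iota_V)$ placed in degrees $[-n,0]$.

**Theorem 3.2** ([CL73, CL77]). *We have $H^q(X,\Omega^p_X)=0$ for $p\ne q$. The ring $\mathcal O/I=\mathbb H^0(K_V)$ has an increasing multiplicative filtration $G_\bullet$ with graded ring $\bigoplus_pH^p(X,\Omega_X^p)$. The element $\theta_l$ lies in $G_1$ and represents $c_1(L_l)$, up to a nonzero universal constant.*

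Let $\operatorname{Res}\colon\mathcal O/I\to H^n(X,\Omega^n_X)=\mathbb C$ be the projection to $G_n/G_{n-1}$.

Let $\pi\colon\mathcal Y\to\mathcal X$ be the functorial log resolution of $(\mathcal X,\mathcal X_{0,\mathrm{red}})$. It is $\mathbb G_a$-equivariant and is an isomorphism over $\tau\ne0$. Write $\Omega^p=\Omega^p_{\mathcal Y/\mathbb A^1}(\log\mathcal Y_0)$. By [GKK10, Corollary 4.7], logarithmic vector fields on open subsets of $\mathcal X$ lift to $\mathcal Y$. In particular, a vector field killing $\tau$ lifts to a section of the dual of $\Omega^1$.

Let $\mathcal Z\subset\mathcal Y$ be the zero scheme of $D$ as such a section. Its support is the fixed locus of $\mathbb G_a$. Indeed, let $z$ be a local equation of a component of $\mathcal Y_0$ at a fixed point. The value of $Dz/z$ there is an eigenvalue of a nilpotent operator, so it is zero. Hence $\mathcal Z_0=\mathcal Z\cap\mathcal Y_0$ is connected and projective, and lies over $o_0$.

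Let $K=(\Omega^{-\bullet},\iota_D)$. By [St77, Theorem 2.11], the $\mathbb C[\tau]$-modules $H^q(\mathcal Y,\Omega^p)$ are locally free. By Theorem 3.2 they vanish for $p\neq q$. The hypercohomology spectral sequence is thus concentrated in total degree zero, and
$$\mathbb H^0(\mathcal Y,K)\ \text{ is a free }\mathbb C[\tau]\text{-module.}\tag{3.2}$$
Since $K$ is exact off $\mathcal Z$, this group can be computed on any open neighborhood of $\mathcal Z$. Elements and derivations of $\mathcal A_o$ are defined on such a neighborhood. In particular, each element of $\mathcal A_o$ has a class in $\mathbb H^0(K)$.

**Lemma 3.3.** *We have $\operatorname{Res}(F^{n+1})=0$.*

*Proof.* The projection $K\to\Omega^n[n]$, the inclusion $\Omega^n\subset\omega_{\mathcal Y/\mathbb A^1}$ and the trace give a map $\mathbb H^0(K)\to\mathbb C[\tau]$. Over $\tau\neq0$, multiplication by $\tau^{-p}$ on $\Omega^p$ identifies $K$ with the pullback of $K_V$. So for $g\in F^{n+1}$, the class of $g/\tau^{n+1}$ maps to $\tau^{-1}\operatorname{Res}(g)$. This lies in $\mathbb C[\tau]$ only if it is zero. ∎

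**Corollary 3.4.** *Assume that $H^*(X,\mathbb C)$ is generated by $H^2$, and that the $c_1(L_l)$ form a basis of $H^2$. Let $J$ be the ideal of relations among them. Then $\mathbb C[\theta_1,\dots,\theta_r]\to\mathcal O/I$ is surjective with kernel $J$.*

*Proof.* Surjectivity follows from Theorem 3.2. On homogeneous polynomials in the $\theta_l$, the functional $\operatorname{Res}$ vanishes in degree less than $n$, and is a nonzero multiple of $\int_X$ in degree $n$. It vanishes in degree greater than $n$ by Lemma 3.3. By Poincaré duality, the kernel is contained in $J$. Both ideals have colength $\dim H^*(X,\mathbb C)$. ∎

**Lemma 3.5.** *Let $\xi$ be a derivation of $\mathcal O$ such that $\Xi=\tau^{m-1}\xi$ preserves $\mathcal A_o$. Let $u\in F^m$, and assume that $u=\alpha(V)$ for a one-form $\alpha$ at $o$ with $\alpha(\xi)\in\mathfrak m$. Then at each point $z\in\mathcal Z_0$ there is a germ $\eta\in\Omega^1_z$ with*
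$$u/\tau^m=\eta(D),\qquad \eta(\Xi)(z)=0 .$$

*Proof.* Put $\Upsilon=u/\tau^m$. Since $u\in I$, the class of $\Upsilon$ in $\mathbb H^0(K)$ is torsion. It is therefore zero by (3.2).

On a neighborhood of $\mathcal Z$, let $K_\epsilon=(\Omega^{-\bullet}[\epsilon],\iota_{D-\epsilon\Xi})$ with $\epsilon^2=0$. By the exact sequence $0\to K\xrightarrow{\epsilon}K_\epsilon\to K\to0$, the class of $\Upsilon$ in $\mathbb H^0(K_\epsilon)$ equals $\epsilon c$ for some $c\in\mathbb H^0(K)$. Let $\bar c$ be the image of $c$ in $H^0(\mathcal Z,\mathcal O_{\mathcal Z})$.

At a closed point $z\in\mathcal Z$, choose a local lift $\tilde c$ of $\bar c$. There are germs $\eta,\eta'\in\Omega^1_z$ with
$$\Upsilon-\epsilon\tilde c=(\eta+\epsilon\eta')(D-\epsilon\Xi).$$
Hence $\Upsilon=\eta(D)$ and $\bar c(z)=\eta(\Xi)(z)$.

Suppose $\tau(z)\ne0$. The components of $D$ form a regular sequence at $z$, so the relation $\eta-\tau^{1-m}\alpha$ vanishes at $z$. Thus $\bar c(z)=\alpha(\xi)(o)=0$. By continuity, $\bar c$ vanishes at the limit in $\mathcal Y_0$ of $\{o\}\times\mathbb G_m$. As $\mathcal Z_0$ is connected and projective, $\bar c$ vanishes at all of its points. ∎

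### 3.3. The smoothness criterion

**Theorem 3.6** (Smoothness criterion). *Fix admissible coordinates. Assume that $V=W+u\xi$, where $W,\xi$ are derivations of $\mathcal O$ and, for some $m\geq1$:*

1. *$Wx_i\in M^{a_i+1}$ for all $i$;*
2. *$u\in F^m$, and $\tau^{m-1}\xi$ preserves $\mathcal A_o$;*
3. *$u=\alpha(V)$ for a one-form $\alpha$ with $\alpha(\xi)\in\mathfrak m$.*

*Then $F=M$ and $\mathcal X\to\mathbb A^1$ is smooth.*

*Proof.* With $\Upsilon$ and $\Xi$ as above, $D'=W/\tau=D-\Upsilon\Xi$ is a derivation of $\mathcal A_o$. We first show that
$$\Upsilon\in\iota_{D'}\Omega^1_z\quad\text{for every }z\in\pi^{-1}(o_0).\tag{3.3}$$
If $z\in\mathcal Z_0$, Lemma 3.5 gives $\eta(D')=\Upsilon(1-\eta(\Xi))$, and the last factor is a unit. If $z\notin\mathcal Z_0$, note that $\Upsilon$ vanishes on $\{o\}\times\mathbb G_m$, hence at $o_0$. So $D'(z)=D(z)\ne0$, and the ideal in (3.3) is the unit ideal.

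Let $\kappa=\min_{l,j}\operatorname{ord}(c_{l,j})/j>0$. By Lemma 2.4, it suffices to prove $\kappa\ge1$. Suppose $\kappa<1$, and define a valuation on $\mathbb C(X)(\tau)$ by
$$w\Big(\sum g_i\tau^i\Big)=\min_i\,(\operatorname{ord}g_i+i\kappa).$$
It is nonnegative on all $c_{l,j}/\tau^j$, hence on $\mathcal A$. Its center $S\subset C$ is closed and $\mathbb G_m$-stable, so it contains $o_0$. Some $c_{l,j}/\tau^j$ has valuation zero, so $S\neq\{o_0\}$. Let $\tilde S$ be the center of $w$ on $\mathcal Y$. It dominates $S$, and by properness it contains a point over $o_0$.

By (1), we have $w(D'g/g)\ge1-\kappa>0$ for every nonzero rational function $g$. Since $\Omega^1$ is locally generated by forms $dg/g$, the logarithmic vector field $D'$ vanishes at the generic point of $\tilde S$. By (3.3) so does $\Upsilon$, and hence so does $D=D'+\Upsilon\Xi$. Thus $S$ consists of fixed points of $\mathbb G_a$, contradicting Lemma 2.2. ∎

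## 4. Application to affine pavings

In this section, we verify the assumptions of Theorem 3.6 in the two settings of the introduction.

### 4.1. Varieties with $H^2$-generated cohomology

We keep the setting of Section 2 and the assumptions of Corollary 3.4, so that $r=b_2(X)$. We identify the span of the $\theta_l$ with $H^2(X,\mathbb C)$, and view its symmetric algebra as the polynomial functions on $H_2(X,\mathbb C)=\mathbb C^r$. Let $\mathfrak n$ be the irrelevant ideal.

Since $\mathcal O/I$ is a complete intersection, $J$ is minimally generated by $r$ forms. Computing the socle degree, we see that their degrees $e_i\ge2$ satisfy
$$\sum_i(e_i-1)=n.\tag{4.1}$$

#### 4.1.1. Fixed points and relations

Let $\Sigma\subset\mathbb Z^r$ be the set of $\beta$ such that $(t^{\beta_1},\dots,t^{\beta_r})$ lies in the image of $\mathcal X_0\to P^r$. It contains $0$.

**Lemma 4.1.** *If a polynomial $p$ vanishes on $\Sigma$, then its top degree part lies in $J$. In particular, no nonzero linear form vanishes on $\Sigma$.*

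*Proof.* Write $H^*_{\mathbb G_m}(\mathrm{pt})=\mathbb C[\lambda]$. Normalize the equivariant hyperplane classes $h_l$ of $P^r$ so that they restrict to $\beta_l\lambda$ at the fixed point $t^\beta$. Let $\gamma$ be the equivariant class of the pushforward of the cycle $[\mathcal X_0]$, and let $\tilde p$ be the homogenization of $p$. The class $\tilde p(h,\lambda)\gamma$ restricts to zero at every fixed point, so it is zero. Setting $\lambda=0$ gives $p_{\mathrm{top}}(h)\,\varphi_*[X]=0$. We conclude by $H^2$-generation and Poincaré duality. ∎

**Lemma 4.2.** *Let $\mathcal P$ be a set of polynomials vanishing on $\Sigma$ whose top degree parts generate $J$ in degrees at most $w$. Let $p$ be a polynomial of degree at most $w+1$ vanishing on $\Sigma$, whose part of degree $w+1$ lies in $\mathfrak nJ$. Then the linear part of $p$ is a combination of the linear parts of elements of $\mathcal P$.*

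*Proof.* After subtracting an element of the ideal $(\mathcal P)$, we may assume that $\deg p\le w$. By Lemma 4.1, we can keep lowering the degree in the same way until we reach zero. So $p\in(\mathcal P)$. The elements of $\mathcal P$ have no constant term, and the claim follows. ∎

#### 4.1.2. Jordan coordinates

Let $N$ be the nilpotent endomorphism of $\mathfrak m/\mathfrak m^2$ induced by $V$. By Corollary 3.4, the span of the $\theta_l$ maps isomorphically onto $\operatorname{coker}N=\mathfrak m/(\mathfrak m^2+I)$. Decompose the graded $\mathbb C[N]$-module $\bigoplus_j\operatorname{im}N^j/\operatorname{im}N^{j+1}$ into cyclic summands. This gives a basis $y_1,\dots,y_r$ of the span of the $\theta_l$ such that
$$x_{i,j}=V^{j-1}y_i\qquad(1\le j\le k_i)$$
are coordinates at $o$, where $k_1\le\dots\le k_r$ is the nilpotent type. We give $x_{i,j}$ the weight $j$. These coordinates are admissible.

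Put $g_i=V^{k_i}y_i\in F^{k_i+1}$. Its linear part lies in $\operatorname{im}N^{k_i+1}$, so it involves only coordinates of weight at least $k_i+2$. Let $\bar g_i\in\mathbb C[[y]]$ be obtained by setting all coordinates of weight at least $2$ to zero. By Corollary 3.4, the $\bar g_i$ generate $J\,\mathbb C[[y]]$.

We call $i$ *defective* if $\operatorname{ord}g_i\le k_i$. Let $\nu$ be the minimum of $\operatorname{ord}g_i$ over all defective $i$, with $\nu=\infty$ if there are none. Then $\nu\ge2$.

Let $\beta\in\Sigma$. Along the $\mathbb G_a$-orbit of a point of $\mathcal X_0$ over $t^\beta$, the function $y_l/\tau$ takes the value $y_l(\beta)/a$ at time $a$. Taking $a=1$, we find a point of $C$ at which
$$D^{j}(y_l/\tau)=(-1)^jj!\,y_l(\beta)\quad\text{for all } l,j.\tag{4.2}$$

If $i$ is not defective, let $G_i$ be the part of weight $k_i+1$ of $g_i$, and $f_i\in J$ the part of degree $k_i+1$ of $\bar g_i$. On $C$ we have $D^{k_i}(y_i/\tau)=G_i(x_{l,j}/\tau^j)$. Substituting (4.2), we obtain a polynomial vanishing on $\Sigma$ of the form
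$$p_i=f_i+(\text{terms of degree between }2\text{ and }k_i)-(-1)^{k_i}k_i!\,y_i.\tag{4.3}$$

**Proposition 4.3.** *If $k_i<\nu$ for all $i<r$, then $\mathcal X\to\mathbb A^1$ is smooth.*

*Proof.* No $i<r$ is defective. We first show that $f_1,\dots,f_{r-1}$ are linearly independent in $J/\mathfrak nJ$.

Otherwise, let $w$ be minimal such that a nontrivial combination $\sum c_if_i$, over indices $i<r$ with $k_i=w$, lies in $\mathfrak nJ$. Since $w<\nu$, every $\bar g_l$ with $k_l\ge w$ has order greater than $w$. So the part of $J/\mathfrak nJ$ of degree at most $w$ has dimension at most $\#\{l\mid k_l<w\}$. By minimality of $w$, the $f_l$ with $k_l<w$ form a basis of it. Apply Lemma 4.2 to $\mathcal P=\{p_l\mid k_l<w\}$ and $p=\sum c_ip_i$. By (4.3), we get a nontrivial linear relation among the $y_i$, which is absurd.

By (4.1), we can complete $f_1,\dots,f_{r-1}$ to a minimal generating set of $J$ by a form $f$ of degree $m=k_r+1$. For $i<r$, the series $\bar g_i$ differs from $f_i$ by elements of $J$ of higher degree. So $\bar g_1,\dots,\bar g_{r-1},f$ is also a basis of $J/\mathfrak nJ$.

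Let $z=x_{r,k_r}$ and $\xi=\partial/\partial z$. Since $f(y)\in I$, we can write $f(y)=\gamma(V)$ for a one-form $\gamma$. The value $\gamma(\xi)(o)$ is the coefficient of $\bar g_r$ in the class of $f$ in $J/\mathfrak nJ$, so it is nonzero. Rescale $f$ so that it equals $1$, and put
$$u=g_r-f(y),\qquad W=V-u\xi,\qquad\alpha=dz-\gamma .$$
Then $Wz=f(y)\in M^m$, and $W$ agrees with $V$ on the other coordinates. We have $u\in F^m$, $u=\alpha(V)$ and $\alpha(\xi)\in\mathfrak m$. By Lemma 3.1, $\tau^{m-1}\xi$ preserves $\mathcal A_o$. So Theorem 3.6 applies. ∎

**Lemma 4.4.** *Let $Q\subset J_2$ be the space of quadratic forms vanishing on $\Sigma$.*

1. *The $f_i$ with $k_i=1$ are linearly independent modulo $Q$.*
2. *If $k_i\ge2$, the part of weight $2$ of $g_i$ is a quadratic form $q_i(y)$. The function $q_i(y/\tau)$ vanishes on $C$, and $q_i\in Q$.*

*Proof.* For $k_i=1$ we have $p_i=f_i+y_i$, so (1) follows from Lemma 4.1. For (2), we have $g_i\in F^3$ and $g_i-q_i\in M^3$, hence $q_i\in F^3$. Now use (4.2). ∎

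#### 4.1.3. The paving theorem

**Theorem 4.5.** *Let $\mathbb G_a$ act on $X$ with exactly one fixed point, and assume that $H^*(X,\mathbb C)$ is generated by $H^2$. Let $s$ be the number of parts of the nilpotent type equal to $1$. Assume (J1), (J2), (J3) or*

* **(J4)** *at most one part is greater than $2$, and $b_4=\binom{b_2+1}{2}-s$.*

*Then $X$ admits an affine paving and deforms smoothly to a regular variety.*

*Proof.* By Propositions 2.5 and 4.3, it suffices to check that $k_i<\nu$ for $i<r$. Under (J1) this follows from $\nu\ge2$. In the other cases we need $\nu\geq3$, that is, the vanishing of all the forms $q_i$ of Lemma 4.4.

Assume (J4). Then $\dim J_2=s$, so $Q=0$ by Lemma 4.4(1).

Assume (J3), and suppose that $q_i=\ell_1\ell_2$ is nonzero. Let $C_j$ be the union of the components of $C$ on which $\ell_j/\tau$ vanishes. Then $C=C_1\cup C_2$ as sets. By (4.2) and Lemma 4.1, neither $C_j$ is all of $C$. So both are nonempty, and $\ell_1,\ell_2$ is a basis of $H^2$.

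Since $D$ is tangent to each component, all $D^j(\theta_l/\tau)$ vanish on $C_1\cap C_2$. By (2.1) and Lemma 2.2, $C_1\cap C_2=\{o_0\}$. But $\mathcal X$ is normal of dimension at least $3$. By Grothendieck's connectedness theorem [SGA2, XIII, Théorème 2.1], the punctured spectrum of $C$ at $o_0$ is connected. This is a contradiction.

Assume (J2). After a linear change among the $y_i$ with $k_i=2$, these indices split into a set $A$ on which the $q_a$ are linearly independent, and a set $B$ on which $q_b=0$. By Lemma 4.4, the $f_l$ with $k_l=1$ and the $q_a$ form a basis of $J_2$. The indices in $B$ are not defective. Lemma 4.2, with $w=2$ and $\mathcal P=\{p_l,q_a\}$, shows that the cubics $f_b$ are independent modulo $\mathfrak nJ$. We have found all $r$ minimal generators of $J$. Now (4.1) reads
$$s+|A|+2|B|=n=s+2|A|+2|B| .$$
Hence $A$ is empty. ∎

**Theorem 4.6.** *Let $V$ be a vector field with finite nonempty zero set on a smooth connected projective variety $X$. Assume that $H^*(X,\mathbb C)$ is generated by $H^2$, and that each zero satisfies one of (J1), (J2), (J3). Then $X$ admits an affine paving.*

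*Proof.* The stabilizer of a point in $\operatorname{Aut}^0(X)$ is a linear algebraic group, so $V$ has a Jordan decomposition $V_s+V_n$. Let $T$ be the smallest torus whose Lie algebra contains $V_s$. Choose a one-parameter subgroup of $T$ with the same fixed locus, and let $X'$ be a component of this locus.

The zeros of $V$ are the common zeros of $V_s$ and $V_n$. So the additive group generated by $V_n$ has a finite fixed locus on $X'$, which is therefore a single point $o$. The Jordan type of $V_n$ on $T_oX'$ is the nilpotent type of $V$ at $o$.

The ring $H^*_{\mathbb G_m}(X)$ is generated in degree two. By localization, it surjects onto $H^*(X')$ when the equivariant parameter is set to $1$. Hence $H^*(X')$ is generated by $H^2$. So $X'$ is either a point or paved by Theorem 4.5.

By [BB73], $X$ is filtered by the attracting sets of the components $X'$. Each is a locally trivial bundle of affine spaces over $X'$, with positive weights along the fibers. Over a cell $\mathbb A^k\subset X'$, its coordinate ring is positively graded and locally polynomial. It is thus the symmetric algebra of a projective module, which is free by the Quillen–Suslin theorem. The preimages of the cells form a paving of $X$. ∎

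### 4.2. Complete intersections in regular varieties

Let $Y$ be a regular variety of dimension at least $2$. In Construction 2.1, take one linearized very ample line bundle and a section which is a $\mathbb G_m$-eigenvector. Then $c_j$ is homogeneous of weight $j$, and $V$ raises weights by one. The ring $\mathcal O(U)$ is smooth, graded and finite over $\mathbb C[c_j]$. So it is a polynomial ring in homogeneous coordinates of positive weights, as in [AC89].

For a smooth $\mathbb G_a$-invariant subvariety of $Y$, we use the restricted line bundle and section. Its ring $\mathcal A$ is then the normalization of the ring $\mathcal B$ generated by $\tau$ and the elements $x/\tau^{\operatorname{wt}x}$, where $x$ runs through the coordinates of $U$.

Consider an invariant divisor which contains $o$ and is smooth there. Its line bundle can be linearized for $\mathbb G_m\ltimes\mathbb G_a$, and the weight components of its defining section are $\mathbb G_a$-invariant. In a homogeneous trivialization over $U$, its equation is therefore
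$$E=\sum_jE_j,\qquad VE_j=\theta E_j,$$
with $E_j$ of weight $j$ and $\theta$ of weight one.

**Proposition 4.7.** *The nonzero component of $E$ of lowest weight has the same differential at $o$ as $E$.*

*Proof.* Let $m$ be minimal with $dE_m(o)\ne0$. Complete $h=E_m$ to homogeneous coordinates $x_1,\dots,x_n,h$, where $x_i$ has weight $a_i$. The ideal $I_Y$ of the zero scheme is generated by the regular sequence $Vx_1,\dots,Vx_n,\theta h$. Since $\theta E_j\in I_Y$, and $\theta$ is a nonzerodivisor modulo the $Vx_i$, we have
$$E_j\in(Vx_1,\dots,Vx_n,h)\quad\text{for all }j.\tag{4.4}$$
For $j>m$, this gives $VE_j=\theta E_j\in\mathfrak mI_Y$, and so $dE_j(o)=0$.

It remains to show that $E_j=0$ for $j<m$. Suppose that $f=E_j$ is nonzero. It has no constant or linear term, so it involves only coordinates of weight at most $m-2$. By (4.4) and homogeneity, $f=\sum\alpha_iVx_i$, where the sum is over the indices with $a_i\le m-2$.

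The invariant divisor $X'\subset Y$ with equation $h+f$ is smooth at $o$, hence smooth and connected. The $x_i$ are admissible coordinates on it. Write
$$Vx_i=W_i(x)+h\,\xi_i ,$$
where $W_i$ has weight $a_i+1$ and $\xi_i$ has weight $a_i+1-m$. In particular $\xi_i=0$ unless $a_i\ge m-1$. On $X'$ we have $V=W+u\xi$, with
$$W=\sum W_i\partial_i,\qquad\xi=\sum\xi_i\partial_i,\qquad u=h=-f\in F^m .$$
Comparing weights gives $\xi u=0$. It also gives $\alpha(\xi)=0$ for $\alpha=-\sum\alpha_idx_i$, and we have $\alpha(V)=u$. The derivation $\tau^{m-1}\xi$ preserves $\mathcal B$, hence also its normalization, by [Se66]. Theorem 3.6 now gives $F=M$ on $X'$. This is impossible, since $f\in F^m$ and $\operatorname{ord}f=j<m$. ∎

**Theorem 4.8.** *Let $X$ be a smooth complete intersection of $\mathbb G_a$-invariant divisors in a regular variety $Y$. Then $X$ admits an affine paving and deforms smoothly to a regular variety.*

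*Proof.* We may assume $\dim X\ge1$. Every component of $X$ contains $o$, so $X$ is connected. The equations of the divisors have independent differentials at $o$. By Proposition 4.7, so do their lowest components $h_1,\dots,h_c$, of weights $m_1,\dots,m_c$. Complete these by $x_1,\dots,x_n$ to homogeneous coordinates on $U$. Then the $x_i$ are admissible coordinates on $X$.

On $X$, each $h_a$ equals a polynomial in the $x_i$ and $h_b$ all of whose terms have weight greater than $m_a$. Suppose that $\delta=\min_a\operatorname{ord}(h_a)/m_a$ is less than $1$. Then a monomial of weight $w$ has order at least $\delta w$. Hence $\operatorname{ord}h_a\ge\delta(m_a+1)$ for all $a$, contradicting the definition of $\delta>0$.

So $h_a\in M^{m_a}$ for all $a$, and therefore $c_j\in M^j$ for all $j$. We conclude by Lemma 2.4 and Proposition 2.5. ∎
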